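\documentclass[a4paper,12pt]{article}
\usepackage[text={6.5in,9in},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Norm}[1]{\left\| #1\right\|}

\title{Diffusive behavior at arbitrary coupling for a self-repelling chain with slowly decaying memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{5in}
\footnotesize \textbf{Abstract:}
We consider the chain in $\R^d$ of Caracciolo, Parisi and Pelissetto, in which monomers $i$ and $j$ repel each other with strength $\beta|i-j|^{-p}$.
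For every $\beta>0$ and $p_d<p\le 2$, where $p_d=(2-d+\sqrt{d^2+4})/2$, we prove that the partition function is asymptotically a pure exponential and that the rescaled chain converges to a nondegenerate Brownian motion.
In this range the interaction across a cut is unbounded. The proof needs no small parameter.
\end{minipage}
\end{center}

\section{Introduction}

A polymer whose self-repulsion fades with the distance along the chain interpolates between the self-avoiding walk and the ordinary random walk.
Caracciolo, Parisi and Pelissetto \cite{CPP} introduced such a model, now called the {\it elastic polymer} \cite[Chapter 5]{dH}, with a repulsion proportional to $|i-j|^{-p}$.
It is conjectured to be diffusive whenever $p>(4-d)/2$, however strong the repulsion is.
Existing proofs of diffusive behavior for models of this type need either a small parameter \cite{HHS} or a bounded interaction between the two sides of a cut, which here means $p>2$ \cite{BS,Gub,Muk}.
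Our purpose is to treat strong repulsion when $p\le 2$.

Let $\xi_1,\dots,\xi_n\in\R^d$ be the steps of the chain and let $S_j=\xi_1+\dots+\xi_j$ be the positions of its monomers, with $S_0=0$. For $\beta>0$, we study the probability measure
\begin{align}\label{E:Model}
\bbP_n(\ud \xi)=\frac{e^{-H(\xi)}}{Z_n}\prod_{l=1}^n e^{-U(\xi_l)}\ud\xi_l,
\qquad
H(\xi)=\beta\sum_{1\le i<j\le n}\frac{V(S_j-S_i)}{(j-i)^p},
\end{align}
whose expectation is written $\E_n$.
The functions $U$ and $V$ are invariant under permutations and sign changes of the coordinates, and are subject to two hypotheses.
\begin{enumerate}
\item[(\bf H1)] $U\in C^2(\R^d)$, its Hessian is bounded above by $\kappa\,\mathrm{Id}$ for some $\kappa>0$, and $e^{-U}$ is a probability density with a finite third moment.
\item[(\bf H2)] $V$ is nonnegative, integrable and not identically zero, and
\[
V(x)=\int_{\R^d}e^{\ii k\cdot x}v(k)\,\ud k,\qquad\text{where } v\ge0\text{ and }\int_{\R^d}(1+|k|^2)v(k)\,\ud k<\infty.
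\]
\end{enumerate}
In particular, $v$ is bounded, $V$ is continuous, $0\le V\le V(0)$ and $V(0)>0$.

Let $p_d\in(1,2)$ be the positive root of $p^2+(d-2)p-d$, and assume that
\begin{align}\label{E:Range}
p_d=\frac{2-d+\sqrt{d^2+4}}{2}<p\le 2 .
\end{align}
We will prove that for {\it every} $\beta>0$ there are positive constants $\mu$, $A$, $\sigma$ and $\epsilon$ such that
\begin{align}\label{E:Main1}
Z_n=A\mu^n\left(1+O(n^{-\epsilon})\right),\qquad
\E_n|S_n|^2=d\sigma^2 n\left(1+O(n^{-\epsilon})\right).
\end{align}
Moreover, under $\bbP_n$ the linearly interpolated chain satisfies
\begin{align}\label{E:Main2}
\left(n^{-1/2}S_{nt}\right)_{0\le t\le1}\Longrightarrow \left(\sigma \mathcal{B}_t\right)_{0\le t\le 1}\quad\text{in } C([0,1];\R^d),
\end{align}
where $\mathcal{B}$ is a standard Brownian motion. These statements are contained in Theorems \ref{T:Mix}, \ref{T:CLT} and \ref{T:Pos}.

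\begin{remark}
Gaussian steps and $V(x)=\exp(-|x|^2/(2a))$ satisfy (H1) and (H2). These are the choices in the off-lattice Hamiltonian from which the prediction was derived; see (12), (13) and (22) in the preprint version of \cite{CPP}.
Hypothesis (H1) also allows a simple random walk step plus an independent centered Gaussian vector whose covariance is an arbitrarily small multiple of the identity.
\end{remark}

\begin{remark}
For $1<p<2$, put $K(r)=-|r|^{-p}$ for $r\ne0$ and $K(0)=2\sum_{r\ge1}r^{-p}$. This covariance has the low-frequency behavior of a fractional noise with Hurst parameter $1-p/2<1/2$.
If $\dot W$ is a centered Gaussian field with covariance $\beta K(i-j)V(x-y)$, then
\[
\E^{\dot W}\exp\Big\{\sum_{j=1}^n\dot W(j,S_j)\Big\}=\exp\Big\{\tfrac12\beta K(0)V(0)n-H(\xi)\Big\}.
\]
Thus \eqref{E:Main1} and \eqref{E:Main2} also describe an annealed directed polymer in a noise that is rough in time, at every noise intensity.
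\end{remark}

The closest earlier result is that of van der Hofstad, den Hollander and Slade \cite{HHS}. Using the lace expansion, they proved Gaussian behavior for the lattice model when $\beta$ is sufficiently small and either $d\le4$, $p>(4-d)/2$, or $d>4$, $p\ge0$.
For $p=0$, the strictly self-avoiding nearest-neighbor walk in $d\ge5$ was treated by Hara and Slade \cite{HS}.
Kennedy \cite{Ken} showed that the one-dimensional lattice model is ballistic for $p\le1$ and large $\beta$.

Central limit theorems at arbitrary coupling have been obtained for Brownian paths with a pair potential \cite{BS,Gub,Muk}.
Among these, Mukherjee \cite{Muk} allows the slowest decay, namely any radial potential bounded by $C(1+t)^{-p}$ with $p>2$, and he suggests that this exponent is sharp for that class.
Our results show that, in discrete time, the exponent $2$ is no obstruction for a positive definite repulsion.
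Schmidt and Sellke \cite{SS} obtained non-perturbative lower bounds on the displacement for polynomial repulsions. They use GKS inequalities, which do not cover short-range potentials such as $V$.

Our range \eqref{E:Range} compares with the conjectured one as follows:
\[
\begin{array}{l|ccc}
 & d=1 & d=2 & d=3\\ \hline
\text{conjectured threshold }(4-d)/2 & 3/2 & 1 & 1/2\\[0.2em]
p_d & \frac{1+\sqrt5}{2}\approx1.618 & \sqrt2\approx 1.414 & \frac{\sqrt{13}-1}{2}\approx1.303
\end{array}
\]
We therefore do not prove the whole conjecture. The case $(4-d)/2<p\le p_d$ at strong coupling is left open. So is the lattice model, because we deform the steps continuously.

The main estimate is a bound on the occupation measure near an end of the chain.
We deform the chain by $S_j\mapsto S_j\pm g(j)y$ and integrate the resulting inequality over $y$ against the L\'evy measure of a $p$-stable law.
This replaces the memory kernel $|i-j|^{-p}$ by the $p$-th power of the modulus of the L\"owner kernel $(g(i)-g(j))/(i-j)$ \cite{Low}.
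When $g$ is a M\"obius function, the new kernel has rank one, and the inequality bounds a square.
It follows that the interaction across a cut has bounded {\it mean}, which turns out to be enough for polynomial mixing.

\bigskip
In what follows, $C$ and $\epsilon$ are positive constants that depend only on $d,p,\beta,U,V$ and may change between occurrences.
A {\it word} is a finite, possibly empty, sequence of steps, and juxtaposition of words means concatenation. We set $Z_0=1$.
For words $a$ and $c$, their interaction is
\[
I(a,c):=H(ac)-H(a)-H(c)\ge0 .
\]
Distances between probability measures are in total variation.

\bigskip
Section \ref{S:Cut} contains the bound on the occupation measure and its consequences for the interaction across a cut.
In Section \ref{S:Mix} we decouple distant parts of the chain and find the asymptotics of $Z_n$.
The invariance principle is proved in Section \ref{S:CLT}, and the positivity of $\sigma$ in Section \ref{S:Pos}.
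Two auxiliary facts are collected in the Appendix.

\section{Occupation measure and interaction across a cut}\label{S:Cut}

For a word of length $n$ and an integer $t\ge1$, define the self-overlap of its first $t$ monomers by
\[
O_t=\sum_{1\le i,j\le t\wedge n}V(S_j-S_i),
\]
and let $O_t'$ be the same sum over its last $t\wedge n$ monomers.
Reversing the order of $\xi_2,\dots,\xi_n$ preserves $\bbP_n$, so $O_t$ and $O'_t$ have the same law.
This section has two main results.

\begin{theorem}\label{T:Occ}
Let $1<p\le2$ and $\beta>0$. For integers $n,t\ge1$, put $w_j=(t/(t+j))^p$. Then
\begin{align}\label{E:IR}
\int_{\R^d}|k|^p\;\E_n\Big|\sum_{j=1}^n w_je^{\ii k\cdot S_j}\Big|^2v(k)\,\ud k\le Ct,
\end{align}
and consequently
\begin{align}\label{E:Overlap}
\E_n[O_t]=\E_n[O_t']\le C\,t^{2-d/(d+p)} .
\end{align}
\end{theorem}

Set $\gamma=p-2+d/(d+p)$. Since $(d+p)\gamma=p^2+(d-2)p-d$, we have $\gamma>0$ exactly when $p>p_d$.

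\begin{proposition}\label{P:Cut}
Assume \eqref{E:Range} and let $\beta>0$.
\begin{enumerate}[(a)]
\item For each integer $R\ge0$ there are nonnegative functions $\Phi_R$ and $\Psi_R$ on words such that
\begin{align}\label{E:PhiPsi}
\sup_n\E_n[\Phi_R]+\sup_n\E_n[\Psi_R]\le C(1+R)^{-\gamma}
\end{align}
and the following holds. If $a,b,c$ are words and $b$ has length at least $R$, then the pairs with one monomer in $a$ and the other in $c$ contribute at most $\Phi_R(a)+\Psi_R(c)$ to $H(abc)$.
\item Define $B$ by $\log B=1+\sup_n\E_n[\Phi_0]+\sup_n\E_n[\Psi_0]$. There is $\mu>0$ such that $z_n:=Z_n\mu^{-n}$ lies in $[1,B]$ for all $n$. Moreover,
\begin{align}\label{E:Dom}
\bbP_{n_1+\dots+n_q}\le B^q\;\bbP_{n_1}\otimes\dots\otimes\bbP_{n_q}\qquad\text{for all } n_1,\dots,n_q\ge0 .
\end{align}
\end{enumerate}
\end{proposition}

Both rest on the next lemma. The use of two opposite deformations is borrowed from proofs of the Mermin--Wagner theorem; see Pfister \cite{Pfi}.

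\begin{lemma}\label{L:Shift}
Let $p>1$. Let $f_1,\dots,f_n\in\R^d$ be deterministic, and suppose that $|f_l-f_{l-1}|$ is nonincreasing in $l$. Then
\begin{multline}\label{E:Shift}
\sum_{1\le i<j\le n}\int_{\R^d}\frac{1-\cos(k\cdot(f_j-f_i))}{(j-i)^p}\,\E_n\big[\cos(k\cdot(S_j-S_i))\big]\,v(k)\,\ud k\\
\le C\sum_{l=2}^n\left(1\wedge|f_l-f_{l-1}|^2\right).
\end{multline}
\end{lemma}

\begin{proof}
Put $h_1=0$ and $h_l=f_l-f_{l-1}$ for $l\ge 2$, and let
\[
\Delta_h(\xi)=H(\xi)-\tfrac12H(\xi+h)-\tfrac12H(\xi-h).
\]
By (H2), the left side of \eqref{E:Shift} equals $\beta^{-1}\E_n[\Delta_h]$. Define
\[
D_\pm=\sum_{l=1}^n\big[U(\xi_l\pm h_l)-U(\xi_l)\big]+H(\xi\pm h)-H(\xi).
\]
Translation invariance of Lebesgue measure gives $\E_n[e^{-D_\pm}]=1$, and hence $\E_n[e^{-(D_++D_-)/2}]\le1$.
By (H1),
\[
\tfrac12(D_++D_-)\le\frac{\kappa}{2}\sum_l|h_l|^2-\Delta_h .
\]
As $\Delta_h$ is bounded, Jensen's inequality yields
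\begin{align}\label{E:Quad}
\E_n[\Delta_h]\le\frac{\kappa}{2}\sum_l|h_l|^2 .
\end{align}

By monotonicity, the indices with $|h_l|>1$ are $l=2,\dots,q+1$ for some $q\ge0$. Let $\tilde h$ be obtained from $h$ by setting these entries to zero.
A pair $i<j$ with $i\ge q+1$ contributes equally to $\Delta_h$ and $\Delta_{\tilde h}$. Therefore
\[
|\Delta_h-\Delta_{\tilde h}|\le q\,\beta V(0)\sum_{r\ge1}r^{-p}\le Cq .
\]
Applying \eqref{E:Quad} to $\tilde h$ gives \eqref{E:Shift}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Occ}]
Let $g_j=t^2/(t+j)$. Its increments decrease in absolute value, and
\begin{align}\label{E:Mobius}
\frac{|g_j-g_i|^p}{|j-i|^p}=\left(\frac{t^2}{(t+i)(t+j)}\right)^p=w_iw_j\qquad(i\ne j).
\end{align}
Note also that $0<w_j\le1$ and $\sum_{j\ge1}w_j\le t/(p-1)$.

\medskip\noindent{\bf Step 1.}
We apply Lemma \ref{L:Shift} with $f_j=g_jy$, where $y\in\R^d$.
Suppose first that $p<2$. There are constants $c_1,c_2\in(0,\infty)$ such that, for $s\in\R$,
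\[
\int_{\R^d}\frac{1-\cos(s\,k\cdot y)}{|y|^{d+p}}\,\ud y=c_1|s|^p|k|^p,
\qquad
\int_{\R^d}\frac{1\wedge s^2|y|^2}{|y|^{d+p}}\,\ud y=c_2|s|^p .
\]
Integrate \eqref{E:Shift} against $|y|^{-d-p}\ud y$. Fubini's theorem applies because $\int|k|^pv(k)\ud k<\infty$. Using \eqref{E:Mobius} on both sides, we get
\begin{align}\label{E:OffDiag}
\sum_{i<j}w_iw_j\int_{\R^d}|k|^p\,\E_n\big[\cos(k\cdot(S_j-S_i))\big]v(k)\,\ud k\le C\sum_{l=2}^nw_{l-1}w_l\le Ct .
\end{align}
If $p=2$, take $y$ to be $s$ times a coordinate vector, divide \eqref{E:Shift} by $s^2$, and let $s\to0$ using dominated convergence. Summing over the $d$ coordinate vectors gives \eqref{E:OffDiag} again.

The left side of \eqref{E:IR} is twice the left side of \eqref{E:OffDiag} plus the diagonal term $\sum_jw_j^2\int|k|^pv(k)\ud k$, which is at most $Ct$. So \eqref{E:IR} holds.

\medskip\noindent{\bf Step 2.}
Since $V\ge0$ and $w_j\ge2^{-p}$ for $j\le t$,
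\[
O_t\le4^p\sum_{i,j=1}^nw_iw_jV(S_j-S_i)=4^p\int_{\R^d}\Big|\sum_{j=1}^nw_je^{\ii k\cdot S_j}\Big|^2v(k)\,\ud k .
\]
On $\{|k|\le\lambda\}$, bound the sum by $Ct$ and use that $v$ is bounded. On $\{|k|>\lambda\}$, use \eqref{E:IR}. This gives
\[
\E_n[O_t]\le C\left(t^2\lambda^d+t\lambda^{-p}\right),
\]
and the choice $\lambda=t^{-1/(d+p)}$ yields \eqref{E:Overlap}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:Cut}]
(a) Consider the pairs with $i$ in $a$, $j$ in $c$ and $2^\ell\le j-i<2^{\ell+1}$. Such pairs exist only if $2^{\ell+1}>R+1$.
For each of them, $i$ is among the last $2^{\ell+1}$ monomers of $a$ and $j$ is among the first $2^{\ell+1}$ monomers of $c$.
Since $V\ge0$, the sum of $V(S_j-S_i)$ over these pairs is at most the sum over the full product of the two sets of monomers.
Since $V$ is positive definite, the latter sum is at most $\frac12O'_{2^{\ell+1}}(a)+\frac12O_{2^{\ell+1}}(c)$. We may therefore take
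\[
\Phi_R=\frac\beta2\sum_{\ell\ge0:\;2^{\ell+1}>R+1}2^{-\ell p}\,O'_{2^{\ell+1}},
\qquad
\Psi_R=\frac\beta2\sum_{\ell\ge0:\;2^{\ell+1}>R+1}2^{-\ell p}\,O_{2^{\ell+1}} .
\]
By \eqref{E:Overlap}, the $\ell$-th terms have mean at most $C2^{-\ell\gamma}$, which gives \eqref{E:PhiPsi}.

(b) We have $Z_{m+n}=Z_mZ_n\,(\E_m\otimes\E_n)[e^{-I}]$, and part (a) shows that
\begin{align}\label{E:MeanI}
(\E_m\otimes\E_n)[I]\le\log B .
\end{align}
Jensen's inequality gives $B^{-1}Z_mZ_n\le Z_{m+n}\le Z_mZ_n$. Thus $\log Z_n$ is subadditive and $\log (Z_n/B)$ is superadditive.
By Fekete's lemma, $\mu=\lim Z_n^{1/n}$ exists and $Z_n/B\le\mu^n\le Z_n$.
Finally, all interactions are nonnegative, so the density of $\bbP_{n_1+\dots+n_q}$ with respect to the product measure is at most $z_{n_1}\cdots z_{n_q}/z_{n_1+\dots+n_q}\le B^q$.
\end{proof}

\section{Decoupling and asymptotics of the partition function}\label{S:Mix}

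From now on, \eqref{E:Range} is in force and $\beta>0$ is arbitrary.

\begin{theorem}\label{T:Mix}
The following statements hold for all integers $R\ge1$.
\begin{enumerate}[(a)]
\item For $m,n\ge0$, the joint law under $\bbP_{m+R+n}$ of the first $m$ steps and the last $n$ steps is within $CR^{-\epsilon}$ of the product of its two marginals.
\item For $m,n\ge R$, the laws of $(\xi_l:\ l\notin(m-R,m+R])$ under $\bbP_{m+n}$ and under $\bbP_m\otimes\bbP_n$ are within $CR^{-\epsilon}$ of each other.
\item The limit $A=\lim_nz_n\in[1,B]$ exists, and $|z_R-A|\le CR^{-\epsilon}$.
\end{enumerate}
\end{theorem}

For words $a$ and $c$, define
\[
W_R(a,c)=z_R\int e^{H(a)+H(b)+H(c)-H(abc)}\,\bbP_R(\ud b)\in[0,B].
\]
The joint law in part (a) has density $W_R/\omega_{m,n}$ with respect to $\bbP_m\otimes\bbP_n$, where
\begin{align}\label{E:omega}
\omega_{m,n}=\int W_R\,\ud(\bbP_m\otimes\bbP_n)=\frac{z_{m+R+n}}{z_mz_n}\in[B^{-2},B].
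\end{align}
The next lemma says that $W_R$ is nearly of rank one.
Its proof keeps only the interactions between neighboring long blocks, as in \cite{Muk}, and then combines the splitting of a kernel by a minorization \cite{Num} with the path switching of Karlin and McGregor \cite{KM}.

\begin{lemma}\label{L:Det}
For all $R\ge1$ and $m,m',n,n'\ge0$,
\begin{multline}\label{E:Det}
\int\big|W_R(a,c)W_R(a',c')-W_R(a,c')W_R(a',c)\big|\\
\times\bbP_m(\ud a)\,\bbP_{m'}(\ud a')\,\bbP_n(\ud c)\,\bbP_{n'}(\ud c')\le CR^{-\epsilon}.
\end{multline}
\end{lemma}

\begin{proof}
We may assume that $R$ is large. Let $K$ be the largest even integer with $B^K\le R^{\gamma/2}$.
Cut $b$ into consecutive words $b_1,\dots,b_K$ of fixed lengths $r_1,\dots,r_K\ge\lfloor R/K\rfloor$, and put $b_0=a$ and $b_{K+1}=c$.

\medskip\noindent{\bf Step 1.}
Let $I_{l,l'}$ be the contribution to $H(abc)$ of the pairs with one monomer in $b_l$ and the other in $b_{l'}$. Put $\zeta=z_{r_1}\cdots z_{r_K}\le B^K$ and $T(x,y)=e^{-I(x,y)}$, and set
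\[
F=\zeta\exp\Big\{-\sum_{0\le l<l'\le K+1}I_{l,l'}\Big\},
\qquad
\widetilde F=\zeta\prod_{l=0}^KT(b_l,b_{l+1})\ge F .
\]
Then $W_R(a,c)$ is the integral of $F$ against $\prod_{l=1}^K\bbP_{r_l}(\ud b_l)$. Let $\widetilde W(a,c)$ be the same integral of $\widetilde F$.
With $\nu=\bbP_m\otimes\bbP_{r_1}\otimes\dots\otimes\bbP_{r_K}\otimes\bbP_n$, we have
\begin{align}\label{E:Fnu}
F\,\ud\nu=\omega_{m,n}\,\ud\bbP_{m+R+n}.
\end{align}
Nonadjacent blocks are separated by at least $\lfloor R/K\rfloor$ steps. So Proposition \ref{P:Cut}(a) gives
\begin{align}\label{E:FF}
\int(\widetilde F-F)\,\ud\nu\le\zeta\sum_{l'\ge l+2}\int I_{l,l'}\,\ud\nu\le CB^KK^2(R/K)^{-\gamma}\le CR^{-\gamma/3},
\end{align}
uniformly in $m$ and $n$.
In each of the two products in \eqref{E:Det}, the factors depend on disjoint sets of variables.
Hence replacing $W_R$ by $\widetilde W$ changes the integral in \eqref{E:Det} by at most $CR^{-\gamma/3}$.

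\medskip\noindent{\bf Step 2.}
By Proposition \ref{P:Cut}(a),
\[
\chi(x,y):=e^{-\Phi_0(x)}e^{-\Psi_0(y)}\le T(x,y)\le1 .
\]
Write $\widetilde W(a,c)\widetilde W(a',c')$ as the integral of $\zeta^2\prod_{l=0}^KT_l$ over two families of blocks $(b_l)_{1\le l\le K}$ and $(b'_l)_{1\le l\le K}$. Here $b_0'=a'$, $b'_{K+1}=c'$, and we use the notation
\[
T_l=T(b_l,b_{l+1})T(b'_l,b'_{l+1}),\qquad \chi_l=\chi(b_l,b_{l+1})\chi(b'_l,b'_{l+1}).
\]
For each $l\in L:=\{1,3,\dots,K-1\}$, substitute $T_l=\chi_l+(T_l-\chi_l)$, and expand the product.

Consider a term that contains a factor $\chi_l$, and exchange the integration variables $b_j$ and $b_j'$ for all $l<j\le K$.
The factor $\chi_l$ is unchanged because $\chi$ is of product form. The factors with index $j<l$ or $l<j<K$ are also unchanged.
The last factor $T_K$ becomes the same expression with $c$ and $c'$ exchanged.
So the integral of this term is symmetric in $(c,c')$, and it cancels in
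\[
\widetilde W(a,c)\widetilde W(a',c')-\widetilde W(a,c')\widetilde W(a',c).
\]

Only the term with $T_l-\chi_l$ at every $l\in L$ survives. Since $0\le T_l-\chi_l\le T_l(1-\chi_l)$, its integrand lies between $0$ and $\widetilde F\widetilde F'\prod_{l\in L}(1-\chi_l)$, where $\widetilde F'$ refers to the second family of blocks.
We now replace $\widetilde F$ and $\widetilde F'$ by $F$ and $F'$ using \eqref{E:FF}, and apply \eqref{E:Fnu}. This bounds the left side of \eqref{E:Det} by
\begin{align}\label{E:Rest}
CR^{-\gamma/3}+2B^2\max\;(\E_N\otimes\E_{N'})\Big[\prod_{l\in L}(1-\chi_l)\Big].
\end{align}
The maximum is over two cases: $(N,N')=(m+R+n,\,m'+R+n')$, and the same with $n$ and $n'$ exchanged.

\medskip\noindent{\bf Step 3.}
Let $M=4B^8\log B$, and call $l\in L$ {\it bad} if $\chi_l<e^{-M}$. Fix $q\ge1$ elements of $L$.
Each of the two chains can be cut into at most $3q+1\le4q$ pieces, among which are the blocks with indices $l$ and $l+1$ for each chosen $l$.
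Under the corresponding product measure, the chosen variables $-\log\chi_l$ are independent and have mean at most $2\log B$.
By \eqref{E:Dom} and Markov's inequality, the probability under $\bbP_N\otimes\bbP_{N'}$ that all $q$ chosen indices are bad is at most
\[
B^{8q}\left(\frac{2\log B}{M}\right)^q=2^{-q}.
\]
We have $1-\chi_l\le(1-e^{-M})+e^{-M}1_{\{l\text{ is bad}\}}$. Expanding the product of these bounds gives
\[
(\E_N\otimes\E_{N'})\Big[\prod_{l\in L}(1-\chi_l)\Big]\le\left(1-\tfrac12e^{-M}\right)^{K/2}.
\]
Since $K\ge\gamma\log R/(2\log B)-2$, the right side is at most $CR^{-\epsilon}$. Inserting this in \eqref{E:Rest} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Mix}]
In each part we move some of the integrals in \eqref{E:Det} inside the absolute value and use \eqref{E:omega}.

(a) Take $m'=m$ and $n'=n$, integrate out $a'$ and $c'$, and divide by $\omega_{m,n}^2$. What remains is the $L^1$ distance between the joint density and the product of its marginal densities.

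(b) Take $m'=m$ and $n'=0$, integrate out $a'$, $c$ and $c'$, and divide by $\omega_{m,n}\omega_{m,0}$.
This shows that the laws of the first $m$ steps under $\bbP_{m+R+n}$ and under $\bbP_{m+R}$ are within $CR^{-\epsilon}$.
In the same way, so are the laws of the last $n$ steps under $\bbP_{m+R+n}$ and under $\bbP_{R+n}$.

Now let $m,n\ge R$. By part (a) with gap $2R$, the joint law under $\bbP_{m+n}$ of the first $m-R$ and the last $n-R$ steps is within $CR^{-\epsilon}$ of the product of its marginals.
By the previous paragraph, these marginals are within $CR^{-\epsilon}$ of the corresponding marginals of $\bbP_m$ and $\bbP_n$.

(c) Take $n=m$ and $m'=n'=0$, and integrate out all variables. This gives
\[
\left|z_{R+2m}\,z_R-z_{R+m}^2\right|\le CR^{-\epsilon}\qquad\text{for all } m\ge0 .
\]
The function $\varphi(m)=\log(z_{R+m}/z_R)$ is bounded and satisfies $|\varphi(2m)-2\varphi(m)|\le CR^{-\epsilon}$.
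Hence $2\sup|\varphi|\le\sup|\varphi|+CR^{-\epsilon}$. It follows that $\sup_m|z_{R+m}-z_R|\le CR^{-\epsilon}$, which proves (c).
\end{proof}

\begin{remark}\label{R:Blocks}
Let $n=n_1+\dots+n_K$ with all $n_l\ge2R$, and omit the $R$ steps on either side of each of the $K-1$ junctions.
Applying part (b) to one junction at a time shows that the laws of the remaining steps under $\bbP_n$ and under $\bbP_{n_1}\otimes\dots\otimes\bbP_{n_K}$ are within $CKR^{-\epsilon}$.
\end{remark}

\section{Moment bounds and the invariance principle}\label{S:CLT}

Put $u_n=\E_n|S_n|^2$. By the symmetries of $U$ and $V$, every step is centered under $\bbP_n$, and $S_n$ has covariance matrix $(u_n/d)\,\mathrm{Id}$.

\begin{theorem}\label{T:CLT}
There is $\sigma\ge0$ such that $|u_n-d\sigma^2n|\le Cn^{1-\epsilon}$ for all $n\ge1$, and \eqref{E:Main2} holds.
\end{theorem}

We begin with a moment bound, proved by the dyadic method that Ibragimov \cite{Ibr} used for stationary mixing sequences.

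\begin{lemma}\label{L:Mom}
For all $0\le i\le j\le N$, we have $\E_N|S_j-S_i|^3\le C(j-i)^{3/2}$.
\end{lemma}

\begin{proof}
For $q=2,3$, let $M_q(n)$ be the supremum of $\Norm{S_j-S_i}_{L^q(\bbP_N)}$ over all $N$ and all $0\le i\le j\le N$ with $j-i\le n$.
Since $\bbP_1$ has density $e^{-U}$, (H1) and \eqref{E:Dom} give $M_3(1)<\infty$. Thus $M_q(n)\le Cn$.

Let $R=\lfloor n^{1/4}\rfloor$. An increment of length in $(n,2n]$ can be written as $X+G+Y$, where $X$, $G$ and $Y$ are consecutive increments, $G$ has length $R$, and $X$ and $Y$ have length at most $n$.
Let $a$ and $c$ be the entire parts of the chain before and after $G$, and let $m$ and $m'$ be their lengths.
Let $D$ be the density, with respect to $\bbP_m\otimes\bbP_{m'}$, of the joint law of $(a,c)$ minus the product of its marginals.
By \eqref{E:omega} and Theorem \ref{T:Mix}(a), we have $\Norm{D}_\infty\le C$ and $\Norm{D}_1\le CR^{-\epsilon}$.
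Because $X$ and $Y$ are centered,
\[
\big|\E_N[X\cdot Y]\big|\le\Norm{D}_2\Norm{X}_{L^2(\bbP_m)}\Norm{Y}_{L^2(\bbP_{m'})}\le CR^{-\epsilon/2}M_2(n)^2 .
\]
Therefore
\[
M_2(2n)\le\sqrt2\left(1+Cn^{-\epsilon/8}\right)M_2(n)+Cn^{1/4}.
\]
Iteration along the powers of two gives $M_2(n)\le C\sqrt n$.

Next, write an increment of length at most $2n$ as $X+Y$, with $X$ and $Y$ adjacent and of length at most $n$.
Cutting the chain between them and using \eqref{E:Dom}, we find that $\E_N[|X|^2|Y|]$ and $\E_N[|X||Y|^2]$ are at most $B^2M_2(n)^3$.
Hence $M_3(2n)^3\le2M_3(n)^3+Cn^{3/2}$, and a second iteration proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:CLT}]
We treat the variance first and the limit law afterwards.

\medskip\noindent{\bf Step 1.}
Let $1\le n\le m\le2n$, $N=m+n$ and $R=\lfloor\sqrt n\rfloor$. Let $Y$ be the sum of the steps with index outside $(m-R,m+R]$.
Under both $\bbP_N$ and $\bbP_m\otimes\bbP_n$, Lemma \ref{L:Mom} gives $\Norm{Y}_3\le C\sqrt N$ and $\Norm{S_N-Y}_2\le C\sqrt R$.
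By H\"older's inequality and Theorem \ref{T:Mix}(b), the expectations of $|Y|^2$ under these two measures differ by at most $CNR^{-\epsilon/3}$.
Under the product measure, $|S_N|^2$ has mean $u_m+u_n$. Consequently
\[
|u_{m+n}-u_m-u_n|\le C\left(NR^{-\epsilon/3}+\sqrt{NR}\right).
\]
After decreasing $\epsilon$, the right side is at most $CN^{1-\epsilon}$. Lemma \ref{L:Add} now provides $\sigma\ge0$ with $|u_n-d\sigma^2n|\le Cn^{1-\epsilon}$.

\medskip\noindent{\bf Step 2.}
Divide the chain into a fixed number $K$ of blocks whose lengths $n_1,\dots,n_K$ are of order $n$, and let $X_1,\dots,X_K$ be the increments over these blocks.
Apply Remark \ref{R:Blocks} with $R=\lfloor n^{1/4}\rfloor$. The omitted steps have total $L^1$ norm $o(\sqrt n)$ under both measures.
So for fixed $k_1,\dots,k_K\in\R^d$,
\begin{align}\label{E:Factor}
\E_n\Big[\prod_{l=1}^Ke^{\ii k_l\cdot X_l/\sqrt n}\Big]-\prod_{l=1}^K\E_{n_l}\big[e^{\ii k_l\cdot S_{n_l}/\sqrt n}\big]\longrightarrow0\qquad\text{as } n\to\infty .
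\end{align}
By Taylor's formula and Lemma \ref{L:Mom},
\[
\Big|\E_m\big[e^{\ii k\cdot S_m/\sqrt n}\big]-1+\frac{|k|^2u_m}{2dn}\Big|\le C|k|^3\left(\frac mn\right)^{3/2}.
\]
Take all $k_l=k$ and $n_l\sim n/K$ in \eqref{E:Factor}. For $K\ge\sigma^2|k|^2$, Step 1 then gives
\[
\limsup_{n\to\infty}\Big|\E_n\big[e^{\ii k\cdot S_n/\sqrt n}\big]-\Big(1-\frac{\sigma^2|k|^2}{2K}\Big)^K\Big|\le C|k|^3K^{-1/2}.
\]
Letting $K\to\infty$, we see that $S_n/\sqrt n$ converges in law to a centered Gaussian vector with covariance $\sigma^2\,\mathrm{Id}$.
A second use of \eqref{E:Factor} identifies the limits of all finite-dimensional distributions.
Tightness follows from Lemma \ref{L:Mom} and Kolmogorov's criterion, since $3/2>1$.
\end{proof}

\section{Positivity of the diffusion constant}\label{S:Pos}

It remains to exclude a degenerate limit.

\begin{theorem}\label{T:Pos}
The constant $\sigma$ of Theorem \ref{T:CLT} is strictly positive.
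\end{theorem}

Let $\eta=1/(2d)$, and write $S^{(1)}_n$ for the first coordinate of $S_n$. Say that a pair $(n,s)$ is {\it spread} if
\[
\bbP_n\big(|S_n^{(1)}|\ge s\big)\ge\eta .
\]

\begin{lemma}\label{L:Start}
For every $s>0$ there is an $n$ such that $(n,s)$ is spread.
\end{lemma}

\begin{proof}
Suppose that this fails for some $s$. By the symmetry between coordinates, $\bbP_n(|S_n|_\infty<s)\ge1/2$ for all $n$.

If an event $E$ has probability $x>0$ under $\bbP_m\otimes\bbP_n$, then the bound $Z_{m+n}\le Z_mZ_n$, Jensen's inequality conditionally on $E$, and \eqref{E:MeanI} give
\[
\bbP_{m+n}(E)\ge(\E_m\otimes\E_n)\big[1_Ee^{-I}\big]\ge\psi(x):=xB^{-1/x}.
\]
The function $\psi$ is increasing. Starting from a word of length $j-i$, attach $i$ steps on the left and then $N-j$ steps on the right. We obtain
\[
\bbP_N\big(|S_j-S_i|_\infty<s\big)\ge\psi(\psi(1/2))>0\qquad\text{for all }1\le i<j\le N .
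\]
So the number $\mathcal N$ of ordered pairs $(i,j)$ with $|S_j-S_i|_\infty<s$ has mean at least $\psi(\psi(1/2))N^2$.

Choose $\delta>0$ with $V\ge V(0)/2$ on $[-\delta,\delta]^d$. Tile $\R^d$ by cubes $Q$ of side $\delta$, and let $N_Q$ be the number of monomers in $Q$.
Each cube is within distance $s$ of a bounded number of cubes, and $2N_QN_{Q'}\le N_Q^2+N_{Q'}^2$. Hence, for a constant $C_s$,
\[
\mathcal N\le C_s\sum_QN_Q^2\le\frac{2C_s}{V(0)}\,O_N .
\]
By \eqref{E:Overlap}, the right side has mean $o(N^2)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Pos}]
Suppose that $\sigma=0$. Fix $\epsilon\in(0,1)$ for which Remark \ref{R:Blocks} and Theorem \ref{T:CLT} both hold. Then
\begin{align}\label{E:Sub}
u_n\le Cn^{1-\epsilon}.
\end{align}
Let $C_*$ be the constant of Lemma \ref{L:KR}, and put $c_0=\sqrt\eta/(8C_*)$.
Fix an integer $K\ge2$ with $c_0^2K>K^{1-\epsilon}$; in particular $c_0\sqrt K>1$.
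Then fix $R$ so large that the bound in Remark \ref{R:Blocks} is at most $1/8$.
We claim that, for all sufficiently large $s$,
\begin{align}\label{E:Ampl}
(n,s)\text{ is spread}\quad\Longrightarrow\quad(Kn,\,c_0\sqrt Ks)\text{ is spread}.
\end{align}

Let $(n,s)$ be spread and put $s'=c_0\sqrt Ks$. Since $\eta s^2\le u_n\le Cn$, we have $n\ge2R$ when $s$ is large.
Under $\bbP_n^{\otimes K}$, the variable $S^{(1)}_{Kn}$ is a sum of $K$ independent copies of the symmetric variable $S_n^{(1)}$. Lemma \ref{L:KR} therefore gives
\[
\bbP_n^{\otimes K}\big(|S^{(1)}_{Kn}|\le2s'\big)\le\tfrac14 .
\]
Let $Y$ be the first coordinate of the sum of the steps retained in Remark \ref{R:Blocks}.
Under both $\bbP_{Kn}$ and $\bbP_n^{\otimes K}$, the mean of $|S^{(1)}_{Kn}-Y|$ is at most $CKR$.
For large $s$, this difference thus exceeds $s'/2$ with probability at most $1/16$ under either measure. It follows that
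\begin{align*}
\bbP_{Kn}\big(|S_{Kn}^{(1)}|<s'\big)
&\le\bbP_{Kn}\big(|Y|<\tfrac32s'\big)+\tfrac1{16}\\
&\le\bbP_n^{\otimes K}\big(|Y|<\tfrac32s'\big)+\tfrac18+\tfrac1{16}
\le\tfrac14+\tfrac1{16}+\tfrac18+\tfrac1{16}=\tfrac12 .
\end{align*}
As $\eta\le1/2$, this proves \eqref{E:Ampl}.

By Lemma \ref{L:Start}, there is a spread pair $(n,s)$ with $s$ large enough for \eqref{E:Ampl}. Since $s'>s$, we may iterate, and we obtain
\[
u_{K^jn}\ge\eta s^2(c_0^2K)^j\qquad\text{for all } j\ge0 .
\]
This contradicts \eqref{E:Sub}, because $c_0^2K>K^{1-\epsilon}$.
\end{proof}

\section*{Appendix}
\setcounter{theorem}{0}
\renewcommand{\thetheorem}{A.\arabic{theorem}}

\begin{lemma}\label{L:Add}
Let $(u_n)_{n\ge1}$ be real numbers such that $|u_{m+n}-u_m-u_n|\le C(m+n)^{1-\epsilon}$ whenever $n\le m\le2n$. Then $u_n/n$ converges to a finite limit, with error $O(n^{-\epsilon})$.
\end{lemma}

\begin{proof}
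Fix $n$, and let $e_j$ be the maximum of $|u_{Kn}/(Kn)-u_n/n|$ over $1\le K\le2^j$, so that $e_0=0$.
For $2^j<K\le2^{j+1}$, split $Kn$ into $\lceil K/2\rceil n$ and $\lfloor K/2\rfloor n$. The hypothesis gives $e_{j+1}\le e_j+C(2^jn)^{-\epsilon}$.
Hence $\sup_je_j\le C'n^{-\epsilon}$. Comparing both $u_n/n$ and $u_m/m$ with $u_{mn}/(mn)$, we get
\[
\left|\frac{u_n}{n}-\frac{u_m}{m}\right|\le C'\left(n^{-\epsilon}+m^{-\epsilon}\right),
\]
which proves the lemma.
\end{proof}

\begin{lemma}\label{L:KR}
There is an absolute constant $C_*$ with the following property. If $Y_1,\dots,Y_K$ are independent symmetric real random variables with $\bbP(|Y_l|\ge s)\ge\eta>0$ for some $s>0$, then
\[
\bbP\big(|Y_1+\dots+Y_K|\le x\big)\le\frac{C_*\,x}{s\sqrt{\eta K}}\qquad\text{for all } x\ge s .
\]
\end{lemma}

\begin{proof}
Put $\mathcal Q(Y;\lambda)=\sup_y\bbP(y\le Y\le y+\lambda)$. The Kolmogorov--Rogozin inequality (see \cite{Ess}) states that, for independent variables, $0<s\le\lambda$ and an absolute constant $C_0$,
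\[
\mathcal Q(Y_1+\dots+Y_K;\lambda)\le\frac{C_0\lambda}{s}\Big(\sum_{l=1}^K\big[1-\mathcal Q(Y_l;s)\big]\Big)^{-1/2}.
\]
An interval of length $s$ misses at least one of $[s,\infty)$ and $(-\infty,-s]$. By symmetry, $1-\mathcal Q(Y_l;s)\ge\eta/2$. Now take $\lambda=2x$.
\end{proof}

\end{document}
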